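# Pure oriented matroids: a proof of the Galashin–Postnikov conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Postnikov conjectured that an oriented matroid is pure if and only if its six-element minors are pure. We prove this and classify all pure oriented matroids. We also prove their conjectures that purity is inherited by rank-preserving weak images and by mutation-closed domains. Two steps of the proof resemble the reflection and doubling arguments that Danilov, Karzanov and Koshevoy used for symmetric separated set-systems.

## 1. Introduction

Let $M$ be an oriented matroid on a finite set $E$. Sets $I,J\subseteq E$ are *separated* if no circuit $C$ has $C^+\subseteq I\setminus J$ and $C^-\subseteq J\setminus I$. Following Galashin and Postnikov [GP], we call $M$ *pure* if all inclusion-maximal collections of pairwise separated sets have the same size. For realizable $M$, this says that every such collection is the vertex set of a fine zonotopal tiling.

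Throughout, *isomorphic* means equal up to relabelling and reorientation. We call $M$ *positively orientable* if it is isomorphic to the oriented matroid of a real matrix of full row rank with nonnegative maximal minors.

**Previous results.** Leclerc and Zelevinsky [LZ] proved purity for strong separation, the case of rank 2. Galashin [Ga] proved it for chord separation, the case of the alternating matroid of rank 3. Galashin and Postnikov [GP] proved that:

- an oriented matroid of rank 3 is pure exactly when it is positively orientable;
- a graphical one is pure exactly when the graph is outerplanar;
- a pure uniform one has rank at most 3 or corank at most 1.

They conjectured a forbidden-minor characterization of purity and proved it for these three classes. They also conjectured that rank-preserving weak maps preserve purity, and that mutation-closed domains of pure oriented matroids are pure. They proved the last statement for graphical and for flip-connected oriented matroids [GP, Conjecture 2.12 and Proposition 2.13]. To my knowledge, all three conjectures have remained open. We prove them without any assumption on rank or realizability.

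**Theorem A.** *For any oriented matroid $M$ the following are equivalent.*

1. *$M$ is pure.*
2. *Every minor of $M$ with at most six elements is pure.*
3. *No orientation of $M(K_4)$ or $M(K_{2,3})$ can be obtained from $M$ by taking minors and rank-preserving weak maps.*

*In particular, a rank-preserving weak image of a pure oriented matroid is pure.*

For $k\ge2$, let $\mathcal W_k$ be the oriented matroid of a basis $s_1,\dots,s_k$ of $\mathbb R^k$ (the *spokes*) together with the vectors
$$r_i=s_i-s_{i+1}\quad(i<k),\qquad r_k=s_k+s_1$$
(the *rim*). Its underlying matroid is the whirl $W^k$.

A *block* is, up to isomorphism, one of the following oriented matroids with distinguished elements called *ports*:

- $U_{1,3}$ with two ports;
- $U_{2,3}$ with three ports;
- $U_{2,n}$, $n\ge4$, with one port;
- $\mathcal W_k$, $k\ge2$, with the rim elements as ports.

A *tree of blocks* is obtained by taking 2-sums of blocks along the edges of a tree. The basepoints must be ports, and each port is used at most once.

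**Theorem B.** *An oriented matroid is pure if and only if every connected component of its simplification is a single element, is positively orientable of rank 3, or is a tree of blocks. Up to isomorphism, $\mathcal W_k$ is the only 3-connected pure oriented matroid of rank $k\ge4$. Every pure oriented matroid is positively orientable, and so realizable.*

The *mutation graph* on $2^E$ joins $I$ and $J$ when $(I\setminus J,J\setminus I)$ is a circuit. A *mutation-closed domain* is a union of its components.

**Theorem C.** *Let $D$ be a mutation-closed domain of $M$. If $M$ is realizable, all separated collections of maximum size have the same number of members in $D$. If $M$ is pure, all inclusion-maximal separated subcollections of $D$ have the same size.*

**Method.** Danilov, Karzanov and Koshevoy [DKK, §3] prove purity for symmetric collections as follows. They extend a collection while ignoring the symmetry, show that nothing straddles the middle, keep the lower half, and reflect it. In Section 4, taking up their symmetric viewpoint, we unroll $\mathcal W_k$ so that its purity becomes a symmetric extension problem, which we solve by a strong-component argument that parallels this scheme.

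In [DKK, §6] they obtain a separating membrane by doubling a colour and applying a purity theorem to the enlarged ground set. In Section 3 a similar step, with doubling in series, gives a gluing theorem for 2-sums. Sections 5 and 6 show that these two results, together with the known rank 3 case, cover everything.

## 2. Preliminaries

We use standard facts on matroids [Ox] and oriented matroids [BLSWZ]. Signed sets are written as formal sums with coefficients $\pm1$. We write $C\subseteq X$, and say that $X$ *contains* $C$, if $X$ agrees with $C$ on the support of $C$.

Identify subsets of $E$ with vectors in $\{\pm\}^E$. A collection is then separated exactly when there is no circuit $C$ such that one member contains $C$ and another contains $-C$.

There is a *rank-preserving weak map* $M\rightsquigarrow M'$ if the two have the same ground set and rank, and have chirotopes with $\chi'(B)\in\{0,\chi(B)\}$ for all $B$. This relation is transitive and commutes with duality.

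### Signatures

A *double circuit* is a union $L$ of circuits with $|L|-\operatorname{rk}L=2$. The dual of $M|L$ has rank 2, so $M|L$ is realizable. In a realization the linear dependences form a plane. The coordinate hyperplanes cut this plane in $m\ge2$ lines, and the resulting $2m$ rays are the circuits in $L$.

The elements whose coordinates vanish on a given line form a series class of $M|L$. The cyclic sequence $(a_1,\dots,a_m)$ of class sizes is the *type* of $L$. It determines $M|L$ up to isomorphism. Contracting an element lowers the corresponding entry by one, provided at least two nonzero entries remain.

A *signature* $\sigma$ declares exactly one circuit in each pair $\pm C$ *positive*, so that in every double circuit the $m$ positive rays are consecutive. This condition is automatic when $m=2$. Signatures are the colocalizations in general position of [GP], and they encode generic one-element liftings. Put
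$$V(\sigma)=\{X\in\{\pm\}^E:\text{ every circuit contained in }X\text{ is positive}\}.$$

We use the following results of [GP].

**(G1)** The map $\sigma\mapsto V(\sigma)$ is a bijection from signatures to separated collections of maximum size. That size is the number $i(M)$ of independent sets. Thus $M$ is pure exactly when every separated collection lies in some $V(\sigma)$.

**(G2)** Minors of pure oriented matroids are pure.

**(G3)** Oriented matroids of rank at most 2 are pure and positively orientable. In rank 3, the three conditions of Theorem A are equivalent to each other and to positive orientability.

Recall also that a simple oriented matroid of rank 3 is positively orientable exactly when it is isomorphic to a configuration of points on the boundary of a convex polygon.

Given an element $p$, we describe a collection by a pair $(A,B)$. Here $A$ and $B$ consist of the restrictions to $E\setminus p$ of the members with sign $-$ and $+$ at $p$, respectively.

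**Lemma 2.1.** *For $F\subseteq E$, restriction maps $V(\sigma)$ onto $V(\sigma|_F)$. In particular, every positive circuit is contained in a member of $V(\sigma)$.*

*Proof.* It suffices to take $F=E\setminus p$. Write $V(\sigma)=(A,B)$, so that $A\cup B\subseteq V(\sigma|_F)$. If $p$ is a loop, then $A\cap B=\varnothing$ and $i(M)=i(M\backslash p)$. Otherwise $A\cap B$ is separated in $M/p$, so
$$|A\cup B|\ge i(M)-i(M/p)=i(M\backslash p).$$
In both cases (G1) gives $A\cup B=V(\sigma|_F)$. For the last claim, take $F$ to be the support of the circuit. ∎

### Paths and membranes

Let $p$ be neither a loop nor a coloop. A *path* at $p$ is a signed set $P$ on $E\setminus p$ such that $P-p$ is a circuit. For $X,Y\in\{\pm\}^{E\setminus p}$, write $X\rhd Y$ if some path $R$ has $R\subseteq X$ and $-R\subseteq Y$.

A pair $(A,B)$ is separated in $M$ exactly when $A\cup B$ is separated in $M\backslash p$ and there are no $X\in A$, $Y\in B$ with $X\rhd Y$.

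Let $\sigma$ be a signature of $M\backslash p$. The circuits of a double circuit through $p$ can be listed in cyclic order as
$$-C,\ P_1-p,\ \dots,\ P_{m-1}-p,\ C,\ p-P_1,\ \dots,\ p-P_{m-1},\tag{1}$$
where $C$ avoids $p$ and is $\sigma$-positive. Let $\le_\sigma$ be the preorder on paths generated by the chains $P_1\le\dots\le P_{m-1}$ from all such double circuits.

Given a set $\Omega$ of paths, extend $\sigma$ by declaring $P-p$ positive exactly when $P\in\Omega$. Call this extension $(\sigma,\Omega)$. By (1),
$$(\sigma,\Omega)\text{ is a signature of }M\iff\Omega\text{ is an up-set for }\le_\sigma.\tag{2}$$
In the language of tilings, such an up-set encodes a membrane in direction $p$.

## 3. Gluing

We begin with two elementary reductions; compare [GP, §§4, 8].

**Lemma 3.1.** *Purity is preserved by direct sums and by adding parallel elements.*

*Proof.* A double circuit meeting both summands of a direct sum has $m=2$. So signatures of the summands always combine, which proves the first claim.

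Let $M$ be pure, and add a parallel copy $p'$ of $p$. By the first claim we may assume that $p$ is not a coloop. Let $S$ be separated in the extension. Since $p'-p$ is a circuit, we may assume that no member has signs $(+,-)$ at $(p,p')$. Let $S_0,S_1,S_2$ be the restrictions to $E\setminus p$ of the members with signs $(-,-)$, $(-,+)$, $(+,+)$.

Extend the separated pair $(S_0\cup S_1,S_2)$ to $(A,B)=V(\sigma,\Omega)$. The pair $(S_0,S_1\cup B)$ is also separated, so we can extend it to $V(\sigma',\Omega')$.

If $P\notin\Omega$, Lemma 2.1 gives a member of $B$ containing $-P$. Hence $\Omega'\subseteq\Omega$.

We claim that $\Omega$ is an up-set for $\le_{\sigma'}$. Consider a double circuit (1), listed according to $\sigma$, whose paths are not all in $\Omega$. Then $C$ and $p-P_1$ are both positive. The sign vector of the open sector between them contains no other circuit. By Lemma 2.1, some member of $B$ contains $C$. So $C$ is also $\sigma'$-positive, and the two signatures order this chain in the same way. This proves the claim.

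Now use $\sigma'$ on $M\backslash p$, use $\Omega$ at $p$ and $\Omega'$ at $p'$, and make $p'-p$ positive. By (2), the signature condition holds on double circuits missing $p$ or $p'$. Any other double circuit with $m>2$ consists of $p$, $p'$ and a path $P$. There the condition says that $P\in\Omega'$ implies $P\in\Omega$. So we have a signature, and all circuits contained in members of $S$ are positive. ∎

Let $M_1,M_2$ have ground sets $E_1\sqcup\{p\}$ and $E_2\sqcup\{p\}$, where $p$ is not a loop or coloop of either. Their *2-sum* $M_1\oplus_2M_2$ has ground set $E_1\sqcup E_2$. Its circuits are those of $M_1\backslash p$, those of $M_2\backslash p$, and the *crossing* circuits $\pm(P-Q)$, where $P$ and $Q$ are paths at $p$ in $M_1$ and $M_2$.

Write $M^p$ for the result of *doubling $p$ in series*: replace $p$ by $p_1+p_2$ in every circuit. Write $M^T$ for the result of doubling each element of a set $T$.

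**Lemma 3.2.** *Let $(E_1,E_2)$ be a 2-separation of a connected oriented matroid $M$. Then $M=M_1\oplus_2M_2$, where $M_1,M_2$ are connected and isomorphic to minors of $M$. If $M$ is simple, $M_1^p$ and $M_2^p$ are also isomorphic to minors of $M$.*

*Proof.* The underlying matroid is a 2-sum of connected matroids [Ox, §8.3]. We check the signs.

An unsigned path in $E_1$ is a circuit of $M/E_2$. So the restriction to it of a crossing circuit is determined up to global sign. The same holds in $E_2$. Fix one of the two signings of each path. The crossing circuits are then $\pm(P-\varepsilon(P,Q)Q)$. To make $\varepsilon\equiv1$ by changing these choices, it suffices to prove
$$\varepsilon(P,Q)\,\varepsilon(P',Q)\,\varepsilon(P,Q')\,\varepsilon(P',Q')=1.\tag{3}$$

Every basis of $M|E_i$ contains exactly one path, and every path lies in a basis. Any two bases are linked by single exchanges. So it suffices to treat paths $P\ne P'$ in bases $I\cup a$, $I\cup a'$, and paths $Q\ne Q'$ in bases $J\cup b$, $J\cup b'$.

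In this case $I$ and $J$ contain no path. So $I\cup J$ spans a hyperplane avoiding $a,a',b,b'$. Let $Y$ be the complementary signed cocircuit. Orthogonality gives
$$Y(a)P(a)=\varepsilon(P,Q)\,Y(b)Q(b)$$
and three similar equations. Their product is (3).

Now restrict $M$ to $E_1\cup\operatorname{supp}Q$. Contracting all but one element of $Q$ gives $M_1$. If $Q$ has at least two elements, contracting all but two gives $M_1^p$. Such a $Q$ exists when $M$ is simple, since otherwise all elements of $E_2$ would be parallel. The other side is symmetric. ∎

The next lemma obtains a membrane from purity of the doubled matroid.

**Lemma 3.3.** *Suppose $M^p$ is pure. Let $\sigma$ be a signature of $M\backslash p$ and let $X,Y\in V(\sigma)$. If there are paths $P\le_\sigma P'$ with $P\subseteq X$ and $-P'\subseteq Y$, then $X\rhd Y$.*

*Proof.* Otherwise the collection
$$\{Z+p_1-p_2:Z\in V(\sigma)\}\ \cup\ \{X-p_1-p_2,\ Y+p_1+p_2\}$$
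is separated in $M^p$, because only the last two members can contain circuits through $p_1,p_2$. So it lies in some $V(\tau)$.

By Lemma 2.1, $\tau$ restricts to $\sigma$. Signatures of $M^p$ correspond to signatures of $M$, so $\tau=(\sigma,\Omega)$ for an up-set $\Omega$. The last two members force $P\in\Omega$ and $P'\notin\Omega$, a contradiction. ∎

**Theorem 3.4.** *If $M_1^p$ and $M_2^p$ are pure, then $M=M_1\oplus_2M_2$ is pure.*

*Proof.* Let $S$ be separated in $M$. By (G2), there are signatures $\sigma_i$ of $M_i\backslash p$ with $S|_{E_i}\subseteq V(\sigma_i)$. Use them on the noncrossing circuits. Declare $P-Q$ positive if there are $X\in S$ and paths $P_0,Q_0$ with
$$P_0-Q_0\subseteq X,\qquad P_0\le_{\sigma_1}P,\qquad Q\le_{\sigma_2}Q_0.\tag{4}$$
Otherwise declare $Q-P$ positive. Call the result $\sigma$.

*$\sigma$ is a signature.* A double circuit containing no crossing circuit either lies on one side or has $m=2$. Suppose $L$ contains a crossing circuit. The sets $(L\cap E_i)\cup p$ are unions of circuits of $M_i$, and their nullities add up to 3. So $L$ is a double circuit of one summand with $p$ replaced by a fixed path of the other.

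For fixed $Q$, the paths $P$ with $P-Q$ positive form an up-set. For fixed $P$, the paths $Q$ with $Q-P$ positive form an up-set. By (2), the signature condition holds on $L$.

*$S\subseteq V(\sigma)$.* A circuit $P-Q$ contained in a member of $S$ is positive by definition. Suppose that $Y\in S$ contains $Q-P$ while (4) holds. Lemma 3.3, applied to both summands, gives
$$X|_{E_1}\rhd Y|_{E_1}\qquad\text{and}\qquad Y|_{E_2}\rhd X|_{E_2}.$$
Let $R_1,R_2$ be paths witnessing these relations. Then $X$ contains the circuit $R_1-R_2$ and $Y$ contains its negative. This contradicts separation. ∎

## 4. Whirls are pure

Regard the elements of $\mathcal W_k$ as the unit vectors of $\mathbb R^E$. Extend their indices to $\mathbb Z$ by $s_{i+k}=-s_i$ and $r_{i+k}=-r_i$. Put
$$x_i=s_i-\tfrac12(r_i+\dots+r_{i+k-1}).\tag{5}$$
Then $x_1,\dots,x_k$ is a basis of the space of linear dependences, $x_{i+k}=-x_i$, and
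$$x_j-x_i=-s_i+r_i+\dots+r_{j-1}+s_j\qquad(i<j).$$

For $0<|i-j|\le k$, let $C_{ij}$ be the sign vector of $x_j-x_i$. The rim is a basis, and deleting any rim element leaves the graphical matroid of a fan. Hence the $C_{ij}$ are all the circuits. We have $C_{ji}=-C_{ij}$, and all coincidences among the $C_{ij}$ are generated by $C_{ij}=C_{j+k,i+k}$.

A double circuit with $m>2$ is either a theta subgraph of a fan or contains the rim. This gives two kinds.

**(W1)** For $i<l<j<i+k$, take the spokes $s_i,s_l,s_j$ and the rim elements $r_i,\dots,r_{j-1}$. The circuits come from the differences of $x_i,x_l,x_j$. The type is $(l-i+1,\,1,\,j-l+1)$, and the singleton class is $\{s_l\}$.

**(W2)** For $i<j<i+k$, take the rim and the spokes $s_i,s_j$. The circuits come from $\pm x_i$, $\pm x_j$ and $\pm x_i\pm x_j$. The type is $(j-i,\,1,\,k-j+i,\,1)$, and the second and fourth classes are the spokes.

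**Theorem 4.1.** *$\mathcal W_k$ is pure.*

*Proof.* Let $S$ be separated. Define a digraph $G$ on $\mathbb Z$ with an arc $i\to j$ whenever a member of $S$ contains $C_{ij}$. It has three properties.

- It has no cycles of length two.
- It is symmetric: $i\to j$ if and only if $j+k\to i+k$.
- If $i\to j$ and $l$ lies strictly between $i$ and $j$, then $i\to l$ or $l\to j$.

For the third property, a member containing $C_{ij}$ contains $C_{il}$ if it contains $s_l$, and contains $C_{lj}$ if it contains $-s_l$.

*Step 1: $G$ is acyclic.* A shortest directed cycle has at least three vertices. Choose a vertex $l$ on it that is neither the smallest nor the largest. Some arc $i\to j$ of the cycle jumps over $l$. Then $i\to l$ or $l\to j$ gives a shorter cycle, a contradiction.

*Step 2: extension without symmetry.* Let $\bar G$ be the quotient digraph on $\mathbb Z/2k$. Each arc keeps its *displacement* $j-i$, and parallel arcs are allowed. By Step 1, no nonempty closed walk in $\bar G$ has total displacement zero.

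Within a strong component, all nonempty closed walks have displacements of the same sign. Otherwise, by repeating them and adding connecting walks, we would get closed walks of both signs at one vertex. A suitable concatenation of these would have displacement zero.

Fix a component, and let $\epsilon$ be this sign, with $\epsilon=1$ if there is no cycle. Give its arcs the weights $\epsilon(j-i)-1$. A simple cycle has at most $2k$ arcs, and its displacement is a nonzero multiple of $2k$. So no cycle has negative weight. Shortest-path distances therefore give a function $d$ on the component with
$$d(j)\le d(i)+\epsilon(j-i)-1$$
on every arc. On the preimage of the component in $\mathbb Z$, the function $h(i)=\epsilon i-d(i\bmod 2k)$ strictly increases along arcs.

Give the strong components distinct numbers that weakly increase along arcs. Let $n(i)$ be the number of the component of $i\bmod 2k$. Order $\mathbb Z$ lexicographically by $(n(i),h(i),i)$. This linear order $\prec_0$ extends $G$ and is invariant under translation by $2k$.

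*Step 3: no component straddles the middle.* The symmetry of $G$ permutes the strong components of $\bar G$ and negates displacements. If $n(i)=n(i+k)$, that component would be invariant and would contain closed walks of both signs. Hence $n(i)\ne n(i+k)$ for all $i$.

Define the *lower half* by $\Lambda=\{i:n(i)<n(i+k)\}$, so that $\mathbb Z=\Lambda\sqcup(\Lambda+k)$. If $i\to j$ and $j\in\Lambda$, then
$$n(i)\le n(j)<n(j+k)\le n(i+k).$$
So no arc enters $\Lambda$ from outside.

*Step 4: reflection.* Define a linear order $\prec$ as follows. Keep $\prec_0$ on $\Lambda$, and place all of $\Lambda$ before $\Lambda+k$. For $i,j\in\Lambda$, put $j+k\prec i+k$ exactly when $i\prec_0j$. This order extends $G$, and translation by $k$ reverses it. So the rule "$C_{ij}$ is positive when $i\prec j$" is well defined.

On a double circuit (W1) the signature condition holds because $\prec$ is transitive. On a double circuit (W2), index the two spokes by $a,b\in\Lambda$ with $|a-b|<k$ and $a\prec b$. The positive rays are
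$$x_b-x_a,\quad -x_a,\quad -x_a-x_b,\quad -x_b,$$
and these are consecutive. So the rule defines a signature $\sigma$. Since $\prec$ extends $G$, we have $S\subseteq V(\sigma)$. ∎

## 5. Consequences of the six-element condition

Call $M$ *admissible* if all its minors with at most six elements are pure. This property passes to minors. We first describe the obstructions of corank 2; compare [GP].

**Lemma 5.1.** *For $M$ of corank 2 on six elements, the following are equivalent.*

*(a) $M$ is not pure.*

*(b) $E$ is a double circuit of type $(2,2,2)$, $(2,2,1,1)$, $(2,1,1,1,1)$ or $(1,1,1,1,1,1)$.*

*(c) $M$ has a rank-preserving weak map to an orientation of $M(K_{2,3})$.*

*Proof.* Condition (b) says that the cyclic sequence of series classes can be cut into three consecutive groups of two elements each.

(b)⇒(a). Such a cut divides the rays into six consecutive groups $\Gamma_1,\dots,\Gamma_6$, with $\Gamma_{i+3}=-\Gamma_i$. For each $i$ there is a sign vector $X_i$ containing exactly the circuits in $\Gamma_i$. If $\Gamma_i$ has two rays, use the sector between them. If $\Gamma_i=\{C\}$, then $C$ misses a series pair. Extend $C$ to this pair with the sign product that occurs in no circuit. Now $\{X_1,X_3,X_5\}$ is separated, but no signature makes all of $\Gamma_1\cup\Gamma_3\cup\Gamma_5$ positive.

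(a)⇒(b). The oriented matroid $M$ is a direct sum of a double circuit and coloops. If (b) fails, the type is $(1,1,1,1,1)$, $(a,1,b,1)$, $(a,1,b)$ or $(a,b)$. The first is a convex pentagon, which is pure by (G3). The others are minors of $\mathcal W_{a+b}$ by (W2), so they are pure too.

(b)⇔(c). The dual of $M(K_{2,3})$ has rank 2 and consists of three parallel pairs. So (c) says that the vectors of $M^*$ can be re-signed and named $u_1,u_2,v_1,v_2,w_1,w_2$ with all of $\det(u_i,v_j)$, $\det(v_i,w_j)$, $\det(w_i,u_j)$ positive. In that case the segment joining the two vectors of a pair meets none of the lines spanned by the other four vectors. This gives the required cut. Conversely, given a cut, choose the three pairs of vectors from alternate groups of rays. ∎

Contracting down to six elements, we see that an admissible oriented matroid has no double circuit of the following kinds:

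- **(F1)** $m=3$ and all $a_i\ge2$;
- **(F2)** $m=4$ and two cyclically adjacent $a_i$ are at least 2;
- **(F3)** $m\ge5$ and $\sum a_i\ge6$.

We also need to know how double circuits lift. Let $e$ be a non-loop of $N$. Call an unsigned circuit of $N/e$ *balanced* if it is a circuit of $N$. For a double circuit $L$ of $N/e$, the dual of $N|(L\cup e)$ is obtained by adding one vector to a rank 2 configuration. So exactly one of the following holds:

- **(L1)** $e$ is a coloop of $N|(L\cup e)$, and all circuits in $L$ are balanced.
- **(L2)** $L\cup e$ is a double circuit in which $e$ joins a series class of $L$. Only the circuit missing that class is balanced.
- **(L3)** $L\cup e$ is a double circuit in which $e$ forms a new class. No circuit in $L$ is balanced.

**Lemma 5.2.** *A connected admissible $N$ of rank at least 4 has no $U_{3,5}$ minor.*

*Proof.* A connected minor of a connected matroid can be reached by removing one element at a time while staying connected [Ox, §4.3]. So we may assume that $N$ has rank 4 and that $K=N/e$ is connected and has a $U_{3,5}$ restriction. Call the ground set of such a restriction a *pentagon*.

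By (F3), every pentagon satisfies (L1), so it has rank 3 in $N$. Any three of its elements are independent. Fix a pentagon $X$, and let $H$ be its closure in $N$. Every pentagon sharing three elements with $X$ then lies in $H$.

Since $e$ is not a coloop, there is an element $x\notin H\cup e$. Replacing an element of $X$ by $x$ never gives a pentagon. As $K$ has no loops, it follows that in $K$ the element $x$ is parallel to no element of $X$ and lies on two lines spanned by pairs from $X$. These pairs must be disjoint; call them $\{a,b\}$ and $\{c,d\}$.

Since $x\notin H$, the sets $\{a,b,x,e\}$, $\{c,d,x,e\}$ and $\{a,b,c,d\}$ are circuits of $N$. Their union is a double circuit of type $(2,2,2)$, contradicting (F1). ∎

**Lemma 5.3.** *Let $N$ be admissible.*

*(a) If $N$ is simple of rank 3, is not a union of two lines, and has no $U_{3,5}$ restriction, then its underlying matroid is $W^3$.*

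*(b) If the underlying matroid of $N$ is $W^k$ with $k\ge3$, then $N\cong\mathcal W_k$.*

*Proof.* (a) By (G3), we may take the points of $N$ on the boundary of their convex hull. The hull has at most four vertices.

Suppose it has four. No pair of opposite sides covers $N$, so two adjacent sides have interior points. Replacing their common vertex by two such points gives $U_{3,5}$.

So the hull is a triangle, and every side has an interior point. Suppose one side has two. Together with the opposite vertex and an interior point of each other side, they give $U_{3,5}$. So each side has exactly one interior point, and the matroid is $W^3$.

(b) Reorient so that the three-element circuits are, up to sign,
$$\Delta_i=-s_i+r_i+s_{i+1}\quad(i<k),\qquad \Delta_k=-s_k+r_k+\eta s_1.$$
The sign $\eta$ equals $(-1)^k$ times the product of all $2k$ spoke signs in these circuits. So it is invariant under reorientation. For $k=3$, the triangle in (a) gives $\eta=-1$. For $k\ge4$, the minor $N/r_1\backslash s_1$ is an orientation of $W^{k-1}$ with the same $\eta$. Thus $\eta=-1$ for all $k$, and every $C_{i,i+1}$ is a circuit of $N$.

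For $2\le j-i\le k$, argue by induction on $j-i$. Eliminating $s_{j-1}$ between $C_{i,j-1}$ and $C_{j-1,j}$ gives a circuit of $N$ contained in $C_{ij}$. (When $j=i+k$, the two end spokes agree because $s_j=-s_i$.) The support of $C_{ij}$ is a circuit of $W^k$, so this circuit equals $C_{ij}$. ∎

**Proposition 5.4.** *Let $N$ be admissible and 3-connected, of rank $k\ge3$, with no $U_{3,5}$ minor. Then $N\cong\mathcal W_k$. The last hypothesis is automatic for $k\ge4$.*

*Proof.* The last sentence is Lemma 5.2. Rank 3 is covered by Lemma 5.3, since a 3-connected matroid of rank 3 is not a union of two lines. In particular, no orientation of $M(K_4)$ is admissible.

Let $N$ be a counterexample with the fewest elements. It has rank at least 4. It is not a wheel, since wheels have $M(K_4)$ minors, and it is not a whirl, by Lemma 5.3(b). By Tutte's wheels-and-whirls theorem [Ox, §8.8], there is an element $e$ such that $N\backslash e$ or $N/e$ is 3-connected. By minimality, we may take that minor to be some $\mathcal W_k$.

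*Case 1: $N\backslash e=\mathcal W_k$, with $k\ge4$.* Let $R$ be the rim. For an element $y$, let $\gamma(y)\in\{+,-,0\}^R$ be its vector of coordinate signs in the basis $R$, read from its fundamental circuit. By (5), all spoke coordinates are $\pm\frac12$. Moreover, the vectors $\pm\gamma(s_i)$ are exactly the vectors with no zero entry and at most one sign change in the order $r_1,\dots,r_k$.

For a three-element set $J\subseteq R$, put $N_J=N/(R\setminus J)$. The simplification of $N_J\backslash e$ is $W^3$. By Lemma 5.3(a), so is the simplification of $N_J$. Hence in $N_J$ the element $e$ is a loop, or is parallel to an element of $J$ or to a spoke.

Consequently $\gamma(e)|_J$ never has exactly two nonzero entries. Since $N$ is simple, $\gamma(e)$ has at least two nonzero entries, so it has no zero entry. Every $\gamma(e)|_J$ has at most one sign change, so the same holds for $\gamma(e)$. Thus $\gamma(e)=\pm\gamma(s)$ for some spoke $s$.

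Spokes whose signs on $J$ agree up to a global sign are parallel in $N_J$. So $e$ is parallel to $s$ in every $N_J$. But $\{e,s\}$ extends to a basis of $N$ by $k-2$ rim elements. Contracting $k-3$ of these gives an $N_J$ in which $e,s$ are independent, a contradiction.

*Case 2: $N/e=\mathcal W_k$, with $k\ge3$.* Consider a double circuit (W2). It has at least five elements, and one of its two rim classes has at least two. So (F3) excludes (L3), and (F2) prevents $e$ from joining a spoke class. Therefore
$$C_{ij}\text{ or }C_{j,i+k}\text{ is balanced whenever }i<j<i+k.\tag{6}$$

Now consider a double circuit (W1) in which $C_{ij}$ is balanced. By (F1), $e$ cannot join the class $\{s_l\}$, so (L1) holds. Repeating this argument, if $C_{ij}$ is balanced and $i<j<i+k$, then every triangle $C_{a,a+1}$ with $i\le a<j$ is balanced.

Two unbalanced triangles $C_{i,i+1}$ and $C_{j,j+1}$ with $i<j<i+k$ would now contradict (6). So all rim elements except at most one lie in the closure of the spokes in $N$. This closure is a hyperplane, and its complement has at most two elements. This contradicts 3-connectivity. ∎

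**Proposition 5.5.**

*(a) Let $N$ be 3-connected with at least three elements, and let $T\ne\varnothing$. If $N^T$ is admissible, then $N$ is a block whose ports include $T$.*

*(b) A block with any set of its ports doubled is pure.*

*Proof.* (a) In rank 1 we have $N=U_{1,3}$, and (F1) gives $|T|\le2$. For $U_{2,3}$ there is nothing to prove.

Let $N=U_{2,n}$ with $n\ge4$, viewed as points on the projective line. Any four points form a double circuit whose series classes have the same cyclic order as the points. By (F2), distinct $p,q\in T$ must be opposite in every four-element set containing them. This is impossible for $n\ge5$, since two of the other points lie on the same arc between $p$ and $q$. So either $|T|=1$, or $n=4$ and $T$ is an opposite pair. The latter case is $\mathcal W_2$ with its rim.

If $N$ has rank at least 3, then $N^T$ is connected of rank at least 4. Lemma 5.2 and Proposition 5.4 give $N\cong\mathcal W_k$ with $k\ge3$. Doubling a spoke $s_l$ turns the double circuit (W1) on $l-1,l,l+1$ into one of type $(2,2,2)$. So $T$ contains no spoke.

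(b) By (G2), we may assume that all ports are doubled. The doubled $U_{1,3}$ is $\mathcal W_3$ minus a rim element. The doubled $U_{2,3}$ is a six-element circuit, which is a restriction of $\mathcal W_5$. The doubled $\mathcal W_k$ is $\mathcal W_{2k}$ with every second spoke deleted. These are pure by Theorem 4.1.

Finally, $U_{2,n}$ with one element doubled is isomorphic to $n-1$ points on a line together with two points on a parallel line. It is pure by (G3). ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** By (G2), condition 1 implies condition 2.

For the converse, let $M$ be admissible and not pure, with the fewest elements. Then $|E|\ge7$, and all proper minors of $M$ are pure. By Lemma 3.1, $M$ is connected and simple.

Suppose a 2-separation has at least three elements on each side. By Lemma 3.2, both $M_1^p$ and $M_2^p$ are proper minors of $M$. Then $M$ is pure by Theorem 3.4, a contradiction. So every 2-separation has a side of size two. As $M$ is simple, that side is a series pair.

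In particular, no series class has three or more elements, since three of them would form one side of a 2-separation. Contract one element of each series pair. This gives a connected $N$ with at least four elements such that $M\cong N^T$ for some $T$.

A 2-separation of $N$ would lift to a 2-separation of $M$ in which neither side is a series pair. So $N$ is 3-connected. If $T\neq\varnothing$, then $M$ is pure by Proposition 5.5. If $T=\varnothing$, then $M$ is pure by (G3), or by Proposition 5.4 and Theorem 4.1. This contradiction proves that conditions 1 and 2 are equivalent.

Next, a six-element oriented matroid is non-pure exactly when it has a rank-preserving weak map to an orientation of $M(K_4)$ or $M(K_{2,3})$. In rank at most 3 this is (G3), and in rank 4 it is Lemma 5.1. In higher rank there are no double circuits, so purity is automatic. Hence condition 3 implies condition 2.

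Finally, let $M\rightsquigarrow M'$ with $M'$ not pure. Then $M'$ has a non-pure minor with at most six elements. It has exactly six: a smaller one would have rank 3 and corank 2, and adding a coloop to it would contradict Lemma 5.1.

Write this minor as $M'/I\backslash J$, with $I$ independent and $J$ coindependent in $M'$. The same sets are independent and coindependent in $M$. Comparing chirotopes gives
$$M/I\backslash J\rightsquigarrow M'/I\backslash J.$$
By the six-element criterion and transitivity, $M/I\backslash J$ is not pure, so $M$ is not pure. Thus purity is preserved by rank-preserving weak maps as well as by minors, and condition 1 implies condition 3. ∎

**Proof of Theorem B.** The statement on 3-connected oriented matroids follows from Proposition 5.4 and Theorem 4.1. For the classification, (G2) and Lemma 3.1 let us assume that $M$ is simple and connected, with at least three elements.

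Suppose $M$ is pure. Apply Lemma 3.2 repeatedly to write $M$ as a tree of 2-sums of 3-connected pieces, each with at least three elements. If there is only one piece, apply (G3) and Proposition 5.4.

Otherwise, let $N$ be a piece and $T$ its set of basepoints. Since $M$ is simple, each branch attached to $N$ has a path with at least two elements. As in Lemma 3.2, $N^T$ is a minor of $M$. By Proposition 5.5(a), $M$ is a tree of blocks.

Conversely, we show that a tree of blocks with all unused ports doubled is pure. For one block this is Proposition 5.5(b). Otherwise, cut an edge of the tree and double its basepoint on both sides. Both results are pure by induction, so Theorem 3.4 applies. The undoubled tree is a minor, so it is pure too. Together with (G3), this proves the classification.

It remains to prove positive orientability. Put $e_i=(-1)^{i-1}s_i$ for $i\le k$, and $e_{k+1}=(-1)^{k-1}e_1$. Up to signs, the vectors of $\mathcal W_k$ are
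$$e_1,\ e_1+e_2,\ e_2,\ \dots,\ e_k,\ e_k+e_{k+1}.$$
Expand a maximal minor multilinearly in the basis $e_1,\dots,e_k$. Every nonzero term equals $\det(e_1,\dots,e_k)=1$ or $\det(e_2,\dots,e_{k+1})=1$. With (G3), this covers all 3-connected pure oriented matroids.

Direct sums preserve positive orientability, and so do 2-sums, as follows. Use signed cyclic shifts and row operations of positive determinant to make $p$ the last column and last unit vector of the first matrix. Likewise make it the first column and first unit vector of the second. Place the two matrices diagonally, overlapping in that one row, and delete $p$. This realizes the 2-sum up to reorientation. Each nonzero maximal minor is a product of maximal minors of the two matrices. Induction on $|E|$ completes the proof. ∎

## 7. Proof of Theorem C

The second assertion follows from the first. A pure $M$ is realizable by Theorem B. An inclusion-maximal separated $S\subseteq D$ extends to some $V(\sigma)$, and then $S=V(\sigma)\cap D$.

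To prove the first assertion, let vectors $v_e$ spanning $\mathbb R^r$ realize $M$. Put
$$K=[-1,1]^E,\qquad \pi(x)=\sum_e x_ev_e,\qquad Z=\pi(K).$$
By [GP, Theorem 2.7], the separated collections of maximum size are the vertex sets of the *fine zonotopal tilings*. These are the subcomplexes $\mathcal T$ of $K$ that $\pi$ maps homeomorphically onto $Z$.

We may assume that $D$ is a single component of the mutation graph. We use induction on $r$. For $r=0$, the domain $D$ is all of $\{\pm\}^E$ and the claim is clear.

**Boundary components.** Suppose some $X\in D$ has $\pi(X)\in\partial Z$. Choose a nonzero linear functional $h$ maximized on $Z$ at $\pi(X)$. Then $X(e)=\operatorname{sign}h(v_e)$ outside $F=\{e:h(v_e)=0\}$.

Every circuit contained in a vector with these signs is supported in $F$. So $D$ lies in the face of $K$ defined by these signs, and it is a component of the mutation graph of $M|F$. This face is the full preimage of a proper face of $Z$. Every tiling therefore restricts to a tiling for $M|F$, and induction applies.

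**Interior components.** Now suppose $\pi(D)$ lies in the interior of $Z$. We express the count as the value of a cocycle.

Choose $u\in\mathbb R^r$ outside every subspace spanned by $r-1$ of the $v_e$. Call an $r$-face $G$ of $K$ *nondegenerate* if $\pi$ is injective on it, and orient such faces by $\pi$. A nondegenerate $G$ has a unique vertex $t(G)$ such that $\pi(t(G))+\delta u\in\pi(G)$ for small $\delta>0$. Define a cellular $r$-cochain by
$$\omega(G)=\begin{cases}1&\text{if $G$ is nondegenerate and }t(G)\in D,\\0&\text{otherwise.}\end{cases}$$
Each interior vertex of a tiling $\mathcal T$ equals $t(G)$ for exactly one tile $G$. So, writing $[\mathcal T]$ for the sum of the oriented tiles,
$$\omega([\mathcal T])=|\operatorname{Vert}(\mathcal T)\cap D|.\tag{7}$$

We claim that $\omega(\partial H)=0$ for every $(r+1)$-face $H$ of $K$. Let $J$ be the set of free coordinates of $H$. If $J$ does not span, all facets of $H$ are degenerate. Otherwise $J$ carries a linear dependence $c$, unique up to scaling, whose sign vector is a circuit $C$.

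The solutions of $\sum_{e\in J}\lambda_ev_e=-u$ form a line with direction $c$. By the choice of $u$, no two coordinates vanish at the same point of this line. Moving along it in direction $c$, the signs of $\lambda$ run through vertices $X_0,\dots,X_q$ of $H$. Each coordinate in the support of $C$ changes sign once, and no other coordinate changes. So $X_q$ is obtained from $X_0$ by replacing $-C$ with $C$.

Let $e_i$ be the coordinate that changes at step $i$. The nondegenerate facets of $H$ are the facets $G_i^\pm$ given by $x_{e_i}=\pm C(e_i)$. The solution with $\lambda_{e_i}=0$ shows that
$$t(G_i^-)=X_{i-1},\qquad t(G_i^+)=X_i.$$
The kernel vector $c$ points out of $H$ at each $G_i^+$ and into $H$ at each $G_i^-$. Therefore
$$\pm\,\omega(\partial H)=\sum_{i=1}^q\bigl(\mathbf 1_D(X_i)-\mathbf 1_D(X_{i-1})\bigr)=\mathbf 1_D(X_q)-\mathbf 1_D(X_0)=0,$$
because $X_0$ and $X_q$ are adjacent in the mutation graph. This proves the claim.

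The cocycle $\omega$ vanishes on the subcomplex $K'=\pi^{-1}(\partial Z)$, so it defines a class in $H^r(K,K')$. A tiling $\mathcal T$ defines a continuous section $(Z,\partial Z)\to(K,K')$ of $\pi$, and $[\mathcal T]$ represents the image of the fundamental class. Since the fibres of $\pi$ are convex, any two sections are homotopic through sections. So all tilings represent the same class in $H_r(K,K')$. By (7), they have the same number of vertices in $D$. ∎

## References

[BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.

[DKK] V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, *The purity phenomenon for symmetric separated set-systems*, arXiv:2007.02011.

[Ga] P. Galashin, *Plabic graphs and zonotopal tilings*, Proc. London Math. Soc. 117 (2018), 661–681.

[GP] P. Galashin and A. Postnikov, *Purity and separation for oriented matroids*, Mem. Amer. Math. Soc. 289 (2023); arXiv:1708.01329. Numbering follows the arXiv version.

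[LZ] B. Leclerc and A. Zelevinsky, *Quasicommuting families of quantum Plücker coordinates*, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 85–108.

[Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

*Further credit.* The choice of the lower half by strong components in Step 3 of Theorem 4.1 follows the 2-satisfiability algorithm of B. Aspvall, M. F. Plass and R. E. Tarjan, Inform. Process. Lett. 8 (1979), 121–123.
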